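\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\begin{document}

\title{DG subquotients of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

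\begin{abstract}
We determine which DG categories arise from the derived category of a
smooth projective variety by forming a DG quotient and then a full
subcategory. Over a field of characteristic zero and finite
transcendence degree they are exactly the countable DG categories whose
diagonal can be built in finitely many steps from decomposable
bimodules. One variety serves for all categories with a given number of
steps. Over $\overline{\BQ}$ it can be taken to be a power of the
blown-up plane, with exponent linear in the number of steps.
\end{abstract}

\maketitle

\noindent{\bf Conventions.}
Unless we say otherwise, $k$ is a field of characteristic $0$ and of
finite transcendence degree $r$ over $\BQ$; in particular, $k$ is
countable. DG categories and functors are $k$-linear, and modules are
right DG modules. Derived categories carry their usual enhancements.
In them $\Hom$ denotes a complex, and tensor products, limits and
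colimits are derived. A DG category is {\it countable\/} if it has
countably many objects up to homotopy equivalence and its $\Hom$
complexes have countable cohomology. A module over it is countable if
its values have countable cohomology. The {\it height\/} of a poset is
the supremum of the lengths $j$ of its chains $p_0<\dots<p_j$.

\section{Introduction}

\subsection{}
The DG quotient of Keller \cite{Ke} and Drinfeld \cite{Dr} is one of the
two basic ways of getting a new DG category from a given one. The other
is to take a full subcategory. We ask what these two operations produce
if one starts from algebraic geometry.

Write $\Perf(\cC)$ for the DG category of perfect $\cC$-modules. For a
set $S$ of objects of $\Perf(\cC)$, let $\cC/S$ be the DG quotient of
$\Perf(\cC)$ by $S$. We call $\cA$ a {\it quotient\/} of $\cC$ if it is
Morita equivalent to some $\cC/S$. We call $\cA$ a {\it subquotient\/}
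of $\cC$, and write $\cA\prec\cC$, if it is quasi-equivalent to a full
DG subcategory of some $\Perf(\cC/S)$. A subquotient of a variety $Z$ is
a subquotient of $\Perf(Z)$.

\subsection{Dimension}\label{dimension}
A bimodule over $\cA$ is {\it split\/} if it is a direct sum of
bimodules $N\otimes_kM$, where $N$ is a left module and $M$ is a right
module. No finiteness is required of $N$, $M$ or the sum. We write
$\ddim\cA\le n$ if the diagonal bimodule is a direct summand, in the
derived category, of a bimodule having a filtration with $n+1$ split
quotients. This is a variant of the diagonal dimension of Ballard and
Favero \cite{BF}, who allow only finite sums and perfect modules.

\medskip\noindent{\bf Examples.}
(i) Every smooth DG algebra has finite dimension.

(ii) An algebra of Hochschild cohomological dimension $n$ has dimension
$\le n$. This applies to the group algebra of a group of cohomological
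dimension $n$.

(iii) For a smooth quasi-projective variety $Y$ one has
$\ddim\Perf(Y)\le2\dim Y$, by the usual truncated resolution of the
diagonal \cite{Ro,BF}.

(iv) A finite-dimensional algebra of Loewy length $\ell$ has dimension
$<\ell$, even if it is not smooth: filter the diagonal by the powers of
the radical.

(v) One has $\ddim k[x_1,\dots,x_n]=n$. Indeed, at the generic point of
the diagonal of $\mathbb A^n\times\mathbb A^n$ a split bimodule becomes a
sum of shifts of free modules, while the diagonal becomes the residue
field, of projective dimension $n$. So the disjoint union of these
algebras is a countable DG category of infinite dimension.

\subsection{The embedding theorem}
Let $\square^N$ be the $k$-linear span of the poset $\{0<1\}^N$. Up to
Morita equivalence, it is obtained from $\Perf(k)$ by passing $N$ times
to the DG category of morphisms of \cite[2.9]{Dr}. Let $\BF_1$ be the
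blow-up of $\BP^2$ at a rational point. The twisted posets which appear
below are defined in \ref{twisted}; for $r=0$ they are ordinary posets.

\subsubsection{\bf Main Theorem}\label{main}
{\it {\rm(a)} The following properties of a DG category $\cA$ are
equivalent:

{\rm(i)} $\cA$ is a subquotient of a smooth projective variety;

{\rm(ii)} $\cA$ is countable and $\ddim\cA<\infty$;

{\rm(iii)} $\cA$ is a quotient of the linear span of a countable twisted
poset of finite height.

\smallskip
{\rm(b)} For every $n$ there is a smooth projective variety $Z_n$ over
$k$ such that every countable $\cA$ with $\ddim\cA\le n$ is a
subquotient of $Z_n$.

\smallskip
{\rm(c)} There is an absolute constant $C$ with the following property.
If $k$ is algebraic over $\BQ$, then every countable $\cA$ with
$\ddim\cA\le n$ satisfies
\[
\cA\prec\square^N\prec\Perf(\BF_1^N),\qquad N=C(n+1).
\]
Conversely, $\cA\prec\square^N$ implies $\ddim\cA\le N$.}

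\medskip
Part (c) is an analog of the Menger--N\"obeling theorem, by which a
separable metric space of dimension $n$ embeds in the cube
$[0,1]^{2n+1}$. It shows that, up to a bounded factor, $\ddim\cA+1$ is
the least $N\ge1$ such that $\cA\prec\square^N$.

\subsubsection{\bf Corollary}\label{corollary}
{\it Let $k$ be algebraic over $\BQ$, and let $N=C(2n+1)$.

{\rm(a)} The toric Fano variety $\BF_1^N$ has among its subquotients
$\Perf(Y)$ for all smooth quasi-projective $Y$ of dimension $\le n$, all
finite-dimensional algebras of Loewy length $\le2n+1$, and all countable
algebras of Hochschild dimension $\le2n$.

{\rm(b)} For each of these, the lattice of thick subcategories of its
perfect derived category is an interval in that of $\Perf(\BF_1^N)$.

{\rm(c)} Every countable $k$-algebra is the algebra $H^0\Hom(E,E)$ for
some object $E$ of a subquotient of $\BF_1^{3C}$.}

\subsection{The ground field}
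The restrictions on the transcendence degree in \ref{main} are
necessary, because subquotients inherit fields of definition.

\subsubsection{\bf Proposition}\label{field}
{\it Let $F\subset\BC$ be an algebraically closed subfield, $\cC$ a DG
category over $F$, and $Y$ a smooth projective complex variety. If
$\Perf(Y)\prec\cC\otimes_F\BC$, then $Y$ is defined over $F$.}

\medskip
Thus an elliptic curve with transcendental $j$-invariant is not a
subquotient of a cube. The disjoint union of infinitely many elliptic
curves with algebraically independent $j$-invariants is not a
subquotient of any complex variety. On the other hand, the relation
$\prec$ is stable under extension of scalars. So \ref{main} applies to
every complex DG category that descends, as a countable category of
finite dimension, to a finitely generated field.

\subsection{Earlier work}
Each of the two operations has been studied separately. Orlov \cite{Or}
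embeds every finite-dimensional algebra (over a perfect field), and
every proper DG category with a full exceptional collection, in the
derived category of a smooth projective variety. Using \cite{KL}, he
does the same in characteristic $0$ for perfect complexes on proper
schemes. His variety depends on the category. For quotients, Efimov
proves that the bounded derived category of a variety in characteristic
$0$ is a quotient of a smooth proper DG category \cite{Ef1}, that this
fails for some homotopically finite DG categories \cite{Ef2}, and that
finite cell DG categories are quotients of categories with a full
exceptional collection \cite{Ef3}. A predecessor of the last result is
the theorem of Neeman, Ranicki and Schofield \cite{NRS} that, up to
Morita equivalence, finitely presented algebras are universal
localizations of finite-dimensional ones.

These results concern proper or finitely presented objects. In
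\ref{main} there is no such hypothesis, the condition on $\cA$ is
necessary as well as sufficient, and the ambient variety is fixed. The
implication (ii)$\Rightarrow$(iii) is a linear analog, with control of
the dimension, of the theorem of Barwick and Kan \cite{BK} that every
homotopy theory is a localization of a poset.

\subsection{What is not proved}
Orlov \cite{Or} asked whether every smooth proper DG category embeds in
the derived category of a smooth projective variety, and Bondal asked
whether the derived category of every smooth projective variety embeds
in that of a Fano variety (see \cite{KKLL}). Our results concern the
versions of these questions in which a quotient is allowed; they say
nothing about the original ones. The sets $S$ that we use are infinite.
We do not treat positive characteristic, and we do not know whether
$\BF_1^N$ can be replaced by a projective space.

\subsection{Structure of the article}
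In \S\ref{recall} we fix notation. The proof of the main theorem has
three steps, stated in \S\S\ref{layers}--\ref{posets}. A category of
finite dimension is a quotient of a category with an infinite
exceptional collection divided into finitely many orthogonal layers. A
category of the latter kind is a quotient of a twisted poset; here we
use rational homotopy theory to replace complexes by spaces. Finally, a
poset of finite height is a subquotient of a cube; here the Weyl algebra
supplies infinitely many orthogonal objects from finite data. The proofs
are in \S\S\ref{prooflayers}--\ref{proofmain}. Two appendices contain
the facts about posets and diagrams of spaces that we need.

\section{Subquotients and gluing: recollections and notation}
\label{recall}

\subsection{}\label{functors}
We write $D(\cA)$ for the derived category of $\cA$-modules and $h_a$
for the module represented by $a$. Two DG categories are Morita
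equivalent if and only if their enhanced derived categories are
equivalent. A functor $D(\cC)\to D(\cA)$ is {\it continuous\/} if it
commutes with direct sums. We identify continuous functors with
bimodules \cite{To}. The diagonal is then the identity functor, and the
split bimodules are the functors that factor continuously through a
product of copies of $D(k)$. For $c\in\Perf(\cC)$, $M\in D(\cA)$ and a
continuous $\rho:D(\cC)\to D(\cA)$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
\Hom\bigl(\Hom(c,-)\otimes M,\ \rho\bigr)=\Hom(M,\rho(c)).
\end{equation}

\subsection{}\label{quotients}
For $S\subset\Perf(\cC)$, restriction identifies $D(\cC/S)$ with the
right orthogonal $S^\perp\subset D(\cC)$, and induction with the left
adjoint $L:D(\cC)\to S^\perp$ of the inclusion \cite[4.6, 4.7]{Dr}. So
$\cA$ is a quotient of $\cC$ if and only if $D(\cA)\simeq S^\perp$ for
some $S$. To {\it invert\/} a morphism of perfect modules is to take the
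quotient by its cone.

\subsection{Lemma}\label{formal}
{\it {\rm(i)} The relations ``is a quotient of'' and $\prec$ are
transitive.

{\rm(ii)} They are preserved by tensoring with a DG category and by
extension of scalars.

{\rm(iii)} If $\cA\prec\cC$ then $\ddim\cA\le\ddim\cC$, and $\cA$ is
countable if $\cC$ is.}

\begin{proof}
(i) An object $E\in\Perf(\cC/S)$ is a summand of an object of $\cC/S$.
So $E\oplus E[1]$, being the cone of an idempotent, comes from
$\Perf(\cC)$. Hence a quotient of $\cC/S$ is a quotient of $\cC$. Next,
let $\cB\subset\cC$ be full and $S\subset\Perf(\cB)$. Then
$\cB/S\to\cC/S$ is fully faithful, as one sees from the construction
\cite[3.1]{Dr}. These two facts give (i).

(ii) The first assertion follows from \cite[1.6.3]{Dr}, and the second
from \cite[3.1]{Dr}.

(iii) Induction and restriction give continuous functors
$D(\cA)\to D(\cC)\to D(\cA)$ whose composite is the identity. Composing
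a split functor with continuous functors gives a split functor, whence
the inequality. Since $k$ is countable, countability passes to $\Perf$
and to DG quotients.
\end{proof}

\subsection{}\label{gluing}
Let $F:D(\cE)\to D(\cC)$ be continuous. The {\it gluing\/} of $\cC$ and
$\cE$ along $F$ contains $\cC$ and $\cE$ as disjoint full subcategories,
with $\Hom(c,e)=F(h_e)(c)$ and $\Hom(e,c)=0$; see \cite{KL,Or}. Its
derived category is the category of triples
\[
(X\in D(\cC),\quad X'\in D(\cE),\quad FX'\to X).
\]
If $\cE$ is a disjoint union of copies of $k$, then $F$ is a family
$(M_i)$ of $\cC$-modules. We denote the gluing by
$\cC\langle M_i\rangle$ and call it the {\it extension\/} of $\cC$ by
this family. It has one new object $v_i$ for each $i$. Its modules are
the collections $(X,\,X_i\in D(k),\,X_i\to\Hom(M_i,X))$. Its Morita class
depends only on $D(\cC)$ and the objects $M_i$, and it does not change
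if each $M_i$ is shifted.

Let $\Lambda$ be the zigzag poset with elements $u_j,w_j$ $(j\in\BZ)$ and
relations $u_j<w_j>u_{j+1}$.

\subsection{Lemma}\label{gluinglemma}
{\it {\rm(i)} For $S\subset\Perf(\cC)$, the category
$\cC\langle M_i\rangle/S$ is Morita equivalent to
$(\cC/S)\langle LM_i\rangle$, compatibly with the objects of $\cC$ and
the $v_i$.

{\rm(ii)} Let $F_i:\Lambda\to D(\cC)$ be diagrams with colimits $M_i$.
Then $\cC\langle M_i\rangle$ is a quotient of the gluing of $\cC$ and
$\bigsqcup_ik[\Lambda]$ along the $F_i$.}

\begin{proof}
(i) A module $(X,X_i)$ is orthogonal to $S$ if and only if
$X\in S^\perp$. In this case $\Hom(M_i,X)=\Hom(LM_i,X)$.

(ii) Invert all arrows in the copies of $\Lambda$. The remaining modules
are the triples for which $X'$ is constant on each copy, with value $X_i$
say. For these, $FX'=\bigoplus_iX_i\otimes M_i$.
\end{proof}

\subsection{}\label{countable}
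We use the following standard facts about modules over a countable DG
category. A countable module is the colimit of a sequence of perfect
modules. Every module is an $\aleph_1$-filtered colimit of countable
modules. A morphism from a countable module to an $\aleph_1$-filtered
colimit factors through one of its terms.

\section{Layered DG categories}\label{layers}

\subsection{}\label{layered}
A DG category {\it has $\ell$ layers\/} if its objects are divided into
classes numbered $1,\dots,\ell$ in such a way that $\Hom(x,x)=k$, and
$\Hom(x,y)=0$ for $x\ne y$ unless the number of $x$ is less than that of
$y$. Such a category is obtained from the empty one by $\ell$ successive
extensions.

A category with $\ell$ layers has dimension $<\ell$. Indeed, a module $X$
is functorially filtered by the submodules that agree with $X$ on the
first $i$ layers and vanish on the others. The $i$-th quotient is
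$\bigoplus_xX(x)\otimes s_x$, where $x$ runs over the $i$-th layer and
$s_x$ is the one-dimensional module at $x$. Up to quotients, the converse
holds.

\subsection{Theorem}\label{layertheorem}
{\it A countable DG category of dimension $\le n$ is a quotient of a
countable DG category with $8n+9$ layers.}

\medskip
The proof, given in \S\ref{prooflayers}, is valid over any countable
field. It first produces a smashing localization of a layered category.
A smashing localization need not be a DG quotient \cite{Ke2,Fr}. The
next proposition shows that it becomes one after a single extension.

\subsection{Proposition}\label{smashing}
{\it Let $\cD$ be a countable DG category. Let $\cK\subset D(\cD)$ be a
full triangulated subcategory closed under direct sums, whose inclusion
has a left adjoint $L$. Suppose that the modules $Lh_x$, $x\in\cD$, are
countable. Then there are a countable extension $\cD^+$ of $\cD$ and a set
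$S\subset\Perf(\cD^+)$ such that $S^\perp\simeq\cK$.}

\section{Twisted posets}\label{posets}

\subsection{}\label{twisted}
Fix a transcendence basis $t_1,\dots,t_r$ of $k$. Let
$\Gamma\simeq\BZ^r$ be the subgroup of $k^\times$ that it generates, and
put $R=\BQ[\Gamma]\subset k$.

A {\it twisted poset\/} is a category $P$ with a homomorphism from
$\Gamma$ to the automorphism group of $\id_P$, such that every nonempty
set $P(p,p')$ is a $\Gamma$-torsor and distinct objects are not
isomorphic. Its objects form a poset $\overline P$, in which $p\le p'$
means $P(p,p')\ne\emptyset$. The height of $P$ is that of $\overline P$,
and $P$ is called finite if $\overline P$ is. The twisted posets with a
given $\overline P$ are classified by $H^2(|\overline P|,\Gamma)$, where
$|\overline P|$ is the order complex. They can be pulled back along
order-preserving maps.

The {\it linear span\/} $k[P]$ has the same objects as $P$, and
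\[
\Hom(p,p')=k\otimes_R\BQ[P(p,p')].
\]
This space is one-dimensional if $p\le p'$ and zero otherwise. An
ordinary poset is regarded as a twisted poset with trivial class.

In the next two theorems $k=\BQ(t_1,\dots,t_r)$.

\subsection{Theorem}\label{posettheorem}
{\it {\rm(a)} A countable DG category with $\ell$ layers is a quotient of
$k[P]$ for a countable twisted poset $P$ of height $\le(2r+16)\ell$.

{\rm(b)} If $r=0$, a layered DG category with finitely many objects and
finite-dimensional $\Hom$ complexes is a quotient of $\BQ[P]$ for a finite
poset $P$.}

\subsection{Theorem}\label{cubetheorem}
{\it There is an absolute constant $N_0$, and for every $h$ a finite
twisted poset $B_h$, such that
\[
k[P]\prec\square^{N_0(h+1)}\otimes k[B_h]
\]
for every countable twisted poset $P$ of height $\le h$. If $r=0$ then
$B_h$ is a point.}

\medskip
These theorems are proved in \S\ref{proofposets} and \S\ref{proofcubes}.

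\section{Proof of Proposition \ref{smashing} and Theorem
\ref{layertheorem}}\label{prooflayers}

\subsection{Proof of Proposition \ref{smashing}}
Let $E$ run over representatives of the isomorphism classes of perfect
$\cD$-modules, and put $\cD^+=\cD\langle LE\rangle$. This category is
countable. The unit $E\to LE$ defines a morphism $E\to v_E$ in
$\Perf(\cD^+)$. Let $S$ be the set of cones of these morphisms. A module
$(X,X_E)$ lies in $S^\perp$ if and only if all the composites
\begin{equation}\label{composite}
X_E\longrightarrow\Hom(LE,X)\longrightarrow\Hom(E,X)
\end{equation}
are isomorphisms. We claim that this forces $X\in\cK$. Granting the claim,
the second arrow in \eqref{composite} is an isomorphism. So $S^\perp$
consists of the modules with $X\in\cK$ for which the first arrow is an
isomorphism, and $(X,X_E)\mapsto X$ is an equivalence $S^\perp\simeq\cK$.

To prove the claim we use the ideal of morphisms attached to a smashing
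localization by Krause \cite{Kr}. Call a morphism $f:E\to E'$ of perfect
modules {\it null\/} if the composite $E\to E'\to LE'$ is zero. By
\eqref{composite}, every morphism $E'\to X$ factors through $LE'$. So
null morphisms induce zero on $H^*\Hom(-,X)$. The same holds with $LX$
in place of $X$.

Let $G$ be the fiber of $X\to LX$, and write $G$ as a filtered colimit of
perfect modules. Since $LG=0$ and $L$ is continuous as an endofunctor of
$D(\cD)$, every morphism from a perfect module to $G$ factors through a
null morphism. Applying this twice, we can write it as
\[
E\xrightarrow{\ f\ }E'\xrightarrow{\ f'\ }E''\xrightarrow{\ g\ }G
\]
with $f,f'$ null. The composite of $gf'$ with $G\to X$ is zero, so $gf'$
factors through $LX[-1]$. Therefore $gf'f=0$. Thus $G=0$, and
$X\in\cK$.\hfill\qedsymbol

\subsection{}\label{elementary}
We turn to Theorem \ref{layertheorem}. Let $\cA$ be countable, with
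$\ddim\cA\le n$, and put $m=4(n+1)$. Call an endofunctor of $D(\cA)$
{\it elementary\/} if it is a countable direct sum of functors
$\Hom(a,-)\otimes M$ with $a$ perfect and $M$ countable. We first show
that {\it the identity functor has a filtration with $m$ elementary
quotients.}

Let $B$ be a countable bimodule and $F$ a bimodule with $j$ split
quotients. Then every morphism $B\to F$ factors through a bimodule with
$j$ quotients, each a countable sum of bimodules $N\otimes M$ with $N,M$
countable. This is proved by induction, as in \cite[\S2.2]{BV}. The case
$j=1$ follows from \ref{countable}. In general take a triangle
$F'\to F\to F''$, where $F''$ is the last quotient. Factor $B\to F''$
through a countable split bimodule $G''$, and let $B'$ be the fiber of
$B\to G''$. Factor the induced morphism $B'\to F'$ through a bimodule $G'$
given by the induction hypothesis. Then $B\to F$ factors through the
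pushout of $G'\leftarrow B'\to B$, which is an extension of $G''$ by $G'$.

By \ref{countable}, a countable left module is the cone of a morphism
between countable sums of perfect left modules. Tensoring with a perfect
left module is a functor of the form $\Hom(a,-)$. So each of the above
quotients is a cone of elementary functors. Taking $B$ to be the
diagonal, we see that $\id$ is a summand of a functor $G$ with $2(n+1)$
elementary quotients. It is then the telescope of an idempotent of $G$,
that is, the cone of an endomorphism of a countable sum of copies of $G$.
This proves the assertion.

\subsection{}\label{retraction}
Let $I\subset\Perf(\cA)$ be the countable set of objects $a$ that occur in
this filtration $0=F_0\to\dots\to F_m=\id$. Define a DG category $\cD$
with $m$ layers as follows. Its $i$-th layer consists of the pairs
$(a,i)$, $a\in I$, and
\[
\Hom((a,i),(b,j))=\Hom(a,b)\qquad\text{for }i<j.
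\]
Let $\iota:D(\cA)\to D(\cD)$ be the continuous functor given by
$(\iota V)(a,i)=\Hom(a,V)$. We claim that {\it there is a continuous
functor $\rho:D(\cD)\to D(\cA)$, given by a countable bimodule, with
$\rho\iota\simeq\id$.}

We construct inductively functors $\rho_i$ with $\rho_i\iota\simeq F_i$,
such that $\rho_i$ annihilates the modules vanishing on the first $i$
layers. Start with $\rho_0=0$. Write
\[
F_i=\Cone\Bigl(\bigoplus_{a\in I}\Hom(a,-)\otimes M_a\to F_{i-1}\Bigr).
\]
The functor $\Hom(a,-)\otimes M_a$ is the composite of $\iota$ with
$\Hom(h_{(a,i)},-)\otimes M_a$. By \eqref{yoneda}, the morphisms from the
latter functor to $\rho_{i-1}$ form the complex
$\Hom(M_a,\rho_{i-1}h_{(a,i)})$, and those from the former to $F_{i-1}$
form the complex $\Hom(M_a,\rho_{i-1}\iota a)$. The canonical morphism
$h_{(a,i)}\to\iota a$ is an isomorphism on the first $i-1$ layers, so
$\rho_{i-1}$ takes it to an isomorphism. Hence the morphism defining $F_i$
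lifts to a morphism
$\bigoplus_a\Hom(h_{(a,i)},-)\otimes M_a\to\rho_{i-1}$. Let $\rho_i$ be its
cone, and put $\rho=\rho_m$.

\subsection{}
Put $e=\iota\rho$. Consider the diagrams in $D(\cD)$ consisting of objects
$X_j,Y_j$ $(j\in\BZ)$ and morphisms
\[
eX_j\longrightarrow Y_j\longleftarrow X_{j+1}.
\]
By \ref{gluing} they form the derived category of a gluing $\cD'$ of two
copies of $\bigsqcup_{\BZ}\cD$. The category $\cD'$ is countable and has
$2m$ layers. Define a continuous functor $\iota':D(\cA)\to D(\cD')$ by
$X_j=Y_j=\iota V$, the morphisms being the isomorphism
$\iota\rho\iota V\simeq\iota V$ and the identity.

This functor is fully faithful. Indeed, put $H=\Hom(\iota V,\iota V')$,
and let $\theta$ be the composite
$H\xrightarrow{\rho}\Hom(V,V')\xrightarrow{\iota}H$. The complex
$\Hom(\iota'V,\iota'V')$ is the fiber of
\[
\prod_j(H\oplus H)\to\prod_j(H\oplus H),\qquad
(f_j,g_j)\mapsto(\theta f_j-g_j,\ f_{j+1}-g_j).
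\]
Cancelling the $g_j$, we get the fiber of the endomorphism
$(f_j)\mapsto(f_{j+1}-\theta f_j)$ of $\prod_jH$. On cohomology, $\theta$
is an idempotent whose image is identified by $\iota$ with
$H^*\Hom(V,V')$. So this endomorphism is surjective on cohomology, and its
kernel consists of the constant sequences with value in $H^*\Hom(V,V')$.
This is what we need.

For each object $x\in\cD'$ one has $(\iota'V)(x)=\Hom(a,V)$ for some
$a\in I$. Hence $\iota'$ has a left adjoint, which takes $h_x$ to $a$. The
module $\iota'a$ is countable. So Proposition \ref{smashing} applies to the
image of $\iota'$. It shows that $\cA$ is a quotient of a countable
category with $2m+1=8n+9$ layers.\hfill\qedsymbol

\section{Proof of Theorem \ref{posettheorem}}\label{proofposets}

In this section $k$ is the field of fractions of $R$, and degrees are
homological. We have to show that an extension of $k[P]$ is again a
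quotient of a twisted poset. We begin with modules of bounded amplitude.

\subsection{Lemma}\label{key}
{\it Let $P$ be a countable twisted poset of height $\le h$. Let $(M_i)$
be a countable family of countable $k[P]$-modules with homology in degrees
$2,\dots,5$. Then $k[P]\langle M_i\rangle$ is a quotient of $k[P']$ for a
countable twisted poset $P'$ of height $\le h+r+8$. The quotient functor
takes each object of $P'$ to an object of $P$, to some $v_i$, or to zero.}

\subsubsection{}\label{spaces}
Regard $M_i$ as a functor $P^\circ\to D(\BQ)$ and compose it with the
functor $\mu$ of Lemma \ref{moore}. We get a diagram of pointed spaces,
which we rectify to a strict functor $Y_i$ from $P^\circ$ to pointed
topological spaces. Its reduced rational chains are isomorphic to $M_i$
as a diagram. Each $Y_i(p)$ is a countable wedge of rational spheres of
dimensions $\le5$, so it is weakly equivalent to a countable CW complex of
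dimension $\le6$.

For a diagram of spaces $Y$ on $P^\circ$, put
$k[Y]=k\otimes_RC_*(Y,\BQ)\in D(k[P])$. We have
$C_*(Y_i,\BQ)\simeq\BQ\oplus M_i$, where $\BQ$ is the constant diagram, and
$k\otimes_RM_i=M_i$.

If $r>0$ then $k\otimes_R\BQ=0$, so $k[Y_i]\simeq M_i$. If $r=0$, add to
$P$ a greatest element $\infty$, and extend $Y_i$ by letting $Y_i(\infty)$
be the base point. The quotient of $k[P\cup\{\infty\}]$ by the object
$\infty$ is $k[P]$, and
\[
Lk[Y_i]=\Cone(h_\infty\to k[Y_i])\simeq M_i.
\]
In either case, by \ref{gluinglemma}(i), it is enough to treat the
extension by the modules $k[Y_i]$ of a twisted poset of height $\le h+1$.
We denote this twisted poset again by $P$.

\subsubsection{}\label{cylinder}
By Lemma \ref{cells}(a) there are countable posets $Q_i$ of height
$\le h+r+7$ and functors $\varphi_i:Q_i\to P$ such that
\[
k[Y_i]\simeq\colim_{q\in Q_i}h_{\varphi_i(q)}.
\]
We pass to barycentric subdivisions (see \ref{subdivision}). Thus
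$\sd Q_i$ is the poset of nonempty chains of $Q_i$ under reverse inclusion,
and $\sd P$ carries the twisting pulled back along
$\min:\sd\overline P\to\overline P$. Taking images of chains lifts
$\varphi_i$ to a functor $\psi_i:\sd Q_i\to\sd P$ with
$\min\circ\,\psi_i=\varphi_i\circ\min$.

Let $P''$ be the mapping cylinder of the $\psi_i$. It is the union of
$\sd P$ and the $\sd Q_i$, with the additional morphisms
\[
P''(\sigma,\tau)=(\sd P)(\psi_i\sigma,\tau),\qquad
\sigma\in\sd Q_i,\ \tau\in\sd P.
\]
Let $P'$ be obtained from $P''$ by adding to each $\sd Q_i$ a greatest
element $v_i$, with trivial twisting and with no other new relations.

Consider a chain $\sigma_0<\dots<\sigma_a<\tau_0<\dots<\tau_b$ in $P'$,
with the $\sigma$'s in $\sd Q_i$ and the $\tau$'s in $\sd P$. Then
$a\le\dim\sigma_0-\dim\sigma_a$ and $b\le\dim\tau_0\le\dim\sigma_a$, so the
length of the chain is at most $\dim\sigma_0+1\le h+r+8$. Chains in
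$\sd P$ or in $\sd Q_i\cup\{v_i\}$ satisfy the same bound. So $P'$ has the
required height.

\subsubsection{}\label{endkey}
One has $k[P']=k[P'']\langle K_i\rangle$, where $K_i$ is the module that is
constant with value $k$ on $\sd Q_i$ and zero elsewhere. In other words,
$K_i=\colim_{\sigma\in\sd Q_i}h_\sigma$.

The $\psi_i$ define a retraction $P''\to\sd P$, left adjoint to the
inclusion. It identifies $k[\sd P]$ with the quotient of $k[P'']$ obtained
by inverting the morphisms $\sigma\to\psi_i\sigma$. By \ref{subdivision},
the functor $\min$ makes $k[P]$ a quotient of $k[\sd P]$. The image of $K_i$
in $D(k[P])$ is
\[
\colim_{\sigma\in\sd Q_i}h_{\varphi_i(\min\sigma)}
\simeq\colim_{q\in Q_i}h_{\varphi_i(q)}\simeq k[Y_i],
\]
again by \ref{subdivision}. By \ref{gluinglemma}(i),
$k[P]\langle k[Y_i]\rangle$ is a quotient of $k[P']$, and the objects of
$P'$ have the stated images. This proves Lemma \ref{key}.
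\hfill\qedsymbol

\subsection{Proof of Theorem \ref{posettheorem}(a)}
We use induction on the number of layers. Suppose that $\cB$ is a quotient
of $k[P]$, where $P$ is countable of height $\le h$. We show that a
countable extension $\cB\langle M_i\rangle$ is a quotient of a countable
twisted poset of height $\le h+2r+16$. By \ref{gluinglemma}(i) we may
assume that $\cB=k[P]$. The following construction is performed for all
$M=M_i$ at once, and we omit the index $i$.

Since $k[P]$ is concentrated in degree $0$, we can represent $M$ by a
complex of ordinary modules, with countable terms $C_j$. Let
$Z_j\subset C_j$ be the cycles, and let $W_j\subset M$ be the subcomplex
$C_{j+1}\to Z_j$. The inclusions $Z_j[j]\to W_j\leftarrow Z_{j+1}[j+1]$ form
a diagram on $\Lambda$. Its colimit is $M$, because the sequence of
complexes
\[
0\to\bigoplus_jZ_j[j]\to\bigoplus_jW_j\to M\to0
\]
is exact. By \ref{gluinglemma}(ii), it suffices to treat the gluing of
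$k[P]$ and $k[\Lambda]$ along this diagram.

This gluing is obtained by two extensions: first one adds the objects $u_j$
and then the objects $w_j$. Shift $u_j$ so that it corresponds to the
module $Z_j[2]$. By Lemma \ref{key}, the first extension is a quotient of
$k[P']$, where $P'$ has height $\le h+r+8$.

Now shift $w_j$ so that the corresponding module restricts to $W_j[4-j]$
on $P$. Its values at $u_j$ and $u_{j+1}$ are then $k[2]$ and $k[3]$, and
its values at the other new objects are zero. By the last assertion of
Lemma \ref{key}, its restriction to $P'$ has homology in degrees
$2,\dots,5$. So we can apply \ref{gluinglemma}(i) and Lemma \ref{key} once
more. The height increases by at most $r+8$.\hfill\qedsymbol

\subsection{Proof of Theorem \ref{posettheorem}(b)}
By the same induction, we have to treat the extension of $\BQ[P]$, with $P$
finite, by finitely many modules $M_i$ of finite-dimensional total
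homology. Shift them into degrees $\ge2$. The spaces $Y_i(p)$ of
\ref{spaces} are then simply connected and have finite-dimensional total
rational homology. Repeat \ref{cylinder} and \ref{endkey}, using Lemma
\ref{cells}(b) in place of Lemma \ref{cells}(a). The resulting poset $P'$
is finite.\hfill\qedsymbol

\section{Proof of Theorem \ref{cubetheorem}}\label{proofcubes}

Let $\St$ be the {\it star\/}: the poset with a greatest element $*$ and a
countably infinite set of pairwise incomparable elements below it, called
leaves.

\subsection{Lemma}\label{star}
{\it There is an $N_0$ such that $\BQ[\St]\prec\square^{N_0}$ over $\BQ$.}

\begin{proof}
Let $W=\BQ\langle x,y\rangle/(yx-xy-1)$ be the Weyl algebra. Consider the
perfect modules $O=W/yW$ and $\delta_\lambda=W/(x-\lambda)W$,
$\lambda\in\BQ$. For any module $V$, the complex $\Hom(\delta_\lambda,V)$ is
the fiber of the operator $x-\lambda$ on $V$. On $\delta_\nu=\BQ[y]$ this
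operator is $d/dy+\nu-\lambda$. It is bijective if $\lambda\ne\nu$, and
surjective with one-dimensional kernel if $\lambda=\nu$. On $O=\BQ[x]$ it is
injective with one-dimensional cokernel. So the $\delta_\lambda$ are
pairwise orthogonal exceptional objects, and
$\Hom(\delta_\lambda,O[1])\simeq\BQ$. Together with the new object of
$W\langle O[1]\rangle$ they form a DG category quasi-equivalent to
$\BQ[\St]$.

Next we use the standard compactification of $W$ by a noncommutative plane.
Let $\cE$ be the DG category with objects $0,1,2$, freely generated by
closed morphisms $s,x,y:0\to1$ and $s',x',y':1\to2$ of degree $0$, and by
three morphisms $0\to2$ whose differentials are
\[
x's-s'x,\qquad y's-s'y,\qquad y'x-x'y-s's.
\]
Since $s,s'$ are free generators, inverting them amounts to identifying the
three objects and putting $s=s'=1$ (cf.\ \cite[3.7]{Dr}). The first two
generators $0\to2$ then cancel against $x'-x$ and $y'-y$. What remains is
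the free DG algebra on $x,y,z$ with $dz=yx-xy-1$, which is the standard
resolution of $W$. So $W$ is a quotient of $\cE$, and $O$ is the image of
$\Cone(y)$.

By \ref{gluinglemma}(i), $W\langle O[1]\rangle$ is a quotient of
$\cE\langle\Cone(y)[1]\rangle$. This is a layered category with four objects
and finite-dimensional $\Hom$ complexes. By \ref{posettheorem}(b) it is a
quotient of $\BQ[P_0]$ for a finite poset $P_0$. The map
$p\mapsto\{p':p'\le p\}$ identifies $P_0$ with a full subposet of
$\{0<1\}^{N_0}$, where $N_0$ is the number of elements of $P_0$.
\end{proof}

\subsection{}
Choose a finite triangulation $T$ of $(\BC\BP^h)^r$. Let $B_h$ be the poset
$\Face(T)$ of \ref{subdivision}, twisted by the tautological class in
$H^2((\BC\BP^h)^r,\Gamma)$.

Let $P$ be a countable twisted poset of height $\le h$. By cellular
approximation, its class is the pullback of the tautological one under a
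continuous map $|\overline P|\to(\BC\BP^h)^r$. This map is homotopic to a
simplicial map $K_1\to T$, for some subdivision $K_1$ of $|\overline P|$
\cite[Theorem 16.5]{Mu}. Let $K$ be the barycentric subdivision of $K_1$.
We have order-preserving maps
\[
\overline P\xleftarrow{\ f\ }\Face(K)\xrightarrow{\ g\ }\Face(T).
\]
Here $f$ is the map of \ref{subdivision}, and $g$ takes a simplex to the
image of the smallest simplex of $K_1$ containing it. On realizations, $f$
is homotopic to the identity of $|\overline P|$ and $g$ to the simplicial
map. So the twistings pulled back along $f$ and $g$ are isomorphic. Denote
the resulting twisted poset by $P_1$. By \ref{subdivision}, $k[P]$ is a
quotient of $k[P_1]$.

The vertices of $K$ are simplices of $K_1$; color them by their dimensions
$0,\dots,h$. A simplex of $K$ has at most one vertex of each color. For each
$j$, identify the vertices of color $j$ with distinct leaves of $\St$. To a
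simplex $\sigma$ assign the element $c(\sigma)\in\St^{h+1}$ whose $j$-th
coordinate is the vertex of $\sigma$ of color $j$, or $*$ if there is none.
Then $\sigma\le\tau$ in $\Face(K)$ if and only if $c(\sigma)\le c(\tau)$,
and in this case $g(\sigma)\le g(\tau)$. So $(c,g)$ identifies $k[P_1]$ with
a full subcategory of
\[
k[\St]^{\otimes(h+1)}\otimes k[B_h].
\]
The theorem follows from Lemmas \ref{star} and \ref{formal}.
\hfill\qedsymbol

\section{Proof of Theorem \ref{main}, Corollary \ref{corollary} and
Proposition \ref{field}}\label{proofmain}

\subsection{Proof of Theorem \ref{main}}
The implication (i)$\Rightarrow$(ii) follows from \ref{formal}(iii) and
Example (iii) of \ref{dimension}. The category $\square^N$ has $N+1$ layers,
given by the sum of the coordinates. So the last assertion of (c) follows
from \ref{layered} and \ref{formal}(iii).

\subsubsection{}\label{descent}
Let $\cA$ be countable with $\ddim\cA\le n$, and put
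$k_0=\BQ(t_1,\dots,t_r)$. The kernel of the multiplication map
$k\otimes_{k_0}k\to k$ is generated by countably many idempotents, so it is
a projective module. Hence $k$ has dimension $\le1$ over $k_0$. A functor
that factors through a product of copies of $D(k)$ is therefore a summand
of the cone of a morphism between functors split over $k_0$. It follows
that $\cA$ has dimension $\le2n+1$ over $k_0$.

By Theorems \ref{layertheorem} and \ref{posettheorem}(a), applied over
$k_0$, the category $\cA$ is a quotient of $k_0[P]$ for a countable twisted
poset $P$ of height at most
\[
h=(2r+16)(16n+17).
\]
So $\cA\otimes_{k_0}k$ is a quotient of $k[P]$. The above idempotents act on
the objects of $\cA\otimes_{k_0}k$, and the quotient by their images is
$\cA$ with its original $k$-linear structure. Thus $\cA$ is a quotient of
$k[P]$. This proves (ii)$\Rightarrow$(iii).

\subsubsection{}
Let $E\subset\BF_1$ be the exceptional curve. Then $H^*(\cO(E))=k$ and
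$H^*(\cO(-E))=0$, so $\cO$ and $\cO(E)$ span a copy of $\square^1$. By the
K\"unneth formula, $\square^N$ is a full subcategory of $\Perf(\BF_1^N)$.

The category $\Perf(k[B_h])$ is proper and has a full exceptional
collection. By \cite[Theorem 5.8]{Or}, every such category embeds fully
faithfully in $\Perf(V)$ for a smooth projective variety $V$. Choose such a
$V=V_h$, taking a point if $r=0$. By Theorem \ref{cubetheorem}, the span of
every countable twisted poset of height $\le h$ is a subquotient of
$\BF_1^{N_0(h+1)}\times V_h$. This proves (iii)$\Rightarrow$(i). It also
proves (b), since the number $h$ in \ref{descent} depends only on $n$ and
$r$. For $r=0$ we have $h+1=256n+273$, which gives (c) with $C=273N_0$.
\hfill\qedsymbol

\subsection{Proof of Corollary \ref{corollary}}
Part (a) follows from \ref{main}(c) and the examples in \ref{dimension}. For
(b), the thick subcategories of $\Perf(\cC/S)$ correspond to the thick
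subcategories of $\Perf(\cC)$ containing $S$, and $\Perf(\cA)$ is one of
them. For (c), a presentation of a countable algebra exhibits it as $H^0$
of a countable free DG algebra $A$, with generators in cohomological degrees
$0$ and $-1$. The kernel of $A\otimes A\to A$ is an extension of two free
bimodules, one for each degree. So $\ddim A\le2$.\hfill\qedsymbol

\subsection{Proof of Proposition \ref{field}}
By a theorem of Buium \cite{Bu,Gi}, a smooth projective complex variety $Y$
is defined over the field of constants of those derivations of $\BC$ that
extend to derivations of $\cO_Y$. So it suffices to extend to $\cO_Y$ an
arbitrary $F$-derivation $\partial$ of $\BC$.

The operator $1\otimes\partial$ is a derivation of $\cB=\cC\otimes_F\BC$; we
denote it again by $\partial$. Let $M$ be a semi-free $\cB$-module. A basis
of $M$ gives an $F$-linear operator $\nabla_M$ of degree $0$ such that
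\[
\nabla_M(mb)=\nabla_M(m)b+m\,\partial(b).
\]
The commutator $[d,\nabla_M]$ is a closed $\cB$-linear endomorphism of
degree $1$. If $\Ext^1(M,M)=0$, we can change $\nabla_M$ by a $\cB$-linear
map so that it commutes with $d$. The formula
$\xi(f)=\nabla_{M'}f-f\nabla_M$ then defines a derivation of the homotopy
category of such modules, and $\xi(\lambda\cdot\id)=\partial(\lambda)\id$
for $\lambda\in\BC$.

Since $\Perf(Y)\prec\cB$, the derived category of quasi-coherent sheaves on
$Y$ embeds fully faithfully in $D(\cB)$. For an affine open $U\subset Y$, let
$M_U$ be the image of the direct image of $\cO_U$. Then $\Ext^1(M_U,M_U)=0$,
and $H^0\Hom(M_U,M_{U'})=\cO(U')$ for $U'\subset U$. So $\xi$ gives a
derivation $\xi_U$ of $\cO(U)$ extending $\partial$. Let
$\pi:M_U\to M_{U'}$ be the restriction morphism and let $f\in\cO(U)$. Apply
$\xi$ to the identity $\pi f=(f|_{U'})\pi$. The two terms containing
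$\xi(\pi)$ cancel because $\cO(U')$ is commutative. Hence
$\xi_U(f)|_{U'}=\xi_{U'}(f|_{U'})$, and the $\xi_U$ glue to a derivation of
$\cO_Y$.\hfill\qedsymbol

\section{Appendix I: Localizations of posets}

The following lemma is a linear variant of Quillen's Theorem A.

\subsection{Lemma}\label{theoremA}
{\it Let $P$ be a twisted poset of finite height, and let $P_1$ be its
pullback along an order-preserving map $f$. Suppose that the preimage of
every interval $[p,p']$, $p\le p'$, has contractible order complex. Then $f$
identifies $k[P]$ with the quotient of $k[P_1]$ obtained by inverting the
arrows in the fibers of $f$.}

\begin{proof}
Let $f^*$ and $f_!$ be restriction and induction. The bar resolution shows
that $(f_!f^*h_{p'})(p)$ is the tensor product of $\Hom(p,p')$ with the
chain complex of $f^{-1}[p,p']$. So the counit $f_!f^*\to\id$ is an
isomorphism on representable modules, and hence on all modules. Thus $f^*$
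is fully faithful.

It remains to show that a module $X$ which inverts the arrows in the fibers
lies in the image of $f^*$. Divide $\overline P$ into layers according to
the length of the longest chain ending at a given element. As in
\ref{layered}, this gives a finite filtration of $X$. Its quotients are
direct sums of the restrictions of $X$ to the fibers of $f$, extended by
zero. The fibers are contractible and untwisted, so these restrictions are
constant. Hence they lie in the image of $f^*$, which is closed under sums
and cones.
\end{proof}

\subsection{}\label{subdivision}
For a simplicial complex $K$, let $\Face(K)$ be the poset of its simplices
under reverse inclusion. Let $P$ be a twisted poset of finite height and $K$
a subdivision of $|\overline P|$. Define $f:\Face(K)\to\overline P$ by
letting $f(\sigma)$ be the least vertex of the smallest simplex of
$|\overline P|$ containing $\sigma$.

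This map satisfies the hypothesis of Lemma \ref{theoremA}. Indeed, the open
simplices $\sigma$ with $p\le f(\sigma)\le p'$ fill an open subset of the
subcomplex $|\overline P_{\ge p}|$. This subset is homotopy equivalent to the
order complex of $f^{-1}[p,p']$, and it is star-shaped about the vertex $p$.
So {\it $k[P]$ is a quotient of the span of $\Face(K)$, with the twisting
pulled back along $f$.}

For $K=|\overline P|$ we denote this twisted poset by $\sd P$ and the map $f$
by $\min$. If $P$ is untwisted, the isomorphism $f_!f^*\simeq\id$ shows that
$f_!$ preserves the constant module. So {\it composition with
$\min:\sd P\to P$ does not change the colimit of a diagram.}

\section{Appendix II: Diagrams of spaces}

Let $D(\BQ)_{\ge2}$ be the $\infty$-category of complexes of rational vector
spaces with homology in degrees $\ge2$. Rational Moore spaces can be chosen
functorially.

\subsection{Lemma}\label{moore}
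{\it There is a colimit-preserving functor $\mu$ from $D(\BQ)_{\ge2}$ to the
$\infty$-category of pointed spaces such that $\mu(\BQ[j])$ is the rational
$j$-sphere and $\widetilde C_*(\mu V,\BQ)\simeq V$ functorially in $V$.}

\begin{proof}
By Quillen's theorem \cite{Qu}, the homotopy theory of pointed simply
connected rational spaces is equivalent to that of rational DG Lie algebras
in degrees $\ge1$. The rational $2$-sphere corresponds to the free Lie
algebra on a generator of degree $1$. Let $\mu V$ correspond to the free Lie
algebra on $V[-1]$. Simply connected rational spaces are closed under
colimits of pointed spaces, so $\mu$ preserves colimits.

The composite $\widetilde C_*\mu$ preserves colimits and takes $\BQ[2]$ to
$\BQ[2]$. A colimit-preserving functor from connective spectra to a
presentable additive $\infty$-category is determined by its value on the
sphere \cite{GGN}. Up to a shift, $D(\BQ)_{\ge2}$ is a localization of the
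category of connective spectra. So $\widetilde C_*\mu$ is isomorphic to the
identity.
\end{proof}

\subsection{Lemma}\label{cells}
{\it Let $P$ be a countable twisted poset of height $\le h$, and $Y$ a
functor from $P^\circ$ to topological spaces.

{\rm(a)} Suppose that each $Y(p)$ is weakly equivalent to a countable CW
complex of dimension $\le m$. Then there are a countable poset $Q$ of height
$\le m+r+h$ and a functor $\varphi:Q\to P$ such that
\[
k\otimes_RC_*(Y,\BQ)\simeq\colim_{q\in Q}h_{\varphi(q)}.
\]

{\rm(b)} Suppose that $r=0$, that $P$ is finite, and that each $Y(p)$ is
simply connected with finite-dimensional total rational homology. Then the
same isomorphism holds for some finite poset $Q$ and some $\varphi$.}

\subsubsection{}\label{extend}
By a {\it $\Gamma$-complex\/} we mean a principal $\Gamma$-cover of a
countable simplicial complex. In case (a), let $d\ge m+r$, and let $A$ be a
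$\Gamma$-complex of dimension $<d$ with an equivariant map $A\to Y(p)$. We
claim that this map extends to an equivariant weak equivalence $A'\to Y(p)$,
where $A'$ is a $\Gamma$-complex of dimension $\le d$ and $A/\Gamma$ is a full
subcomplex of $A'/\Gamma$.

Indeed, $B=Y(p)\times_\Gamma\BR^r$ is an $r$-fold iterated mapping torus. So
it is weakly equivalent to a countable simplicial complex $B'$ of dimension
$\le d$. An equivariant map $A\to\BR^r$ gives a map $A/\Gamma\to B$, which we
lift up to homotopy to $B'$. By simplicial approximation, the mapping
cylinder of the lift is homotopy equivalent, relative to $A/\Gamma$, to a
countable simplicial complex of dimension $\le d$ containing $A/\Gamma$ as a
full subcomplex. The map $A/\Gamma\to B$ extends to a weak equivalence from
this complex to $B$. Pulling back the cover $Y(p)\times\BR^r\to B$, we get
$A'$.

In case (b), a map from a finite complex $A$ to $Y(p)$ extends to a rational
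homology equivalence $A'\to Y(p)$, with $A'$ finite and $A$ full in $A'$.
First attach finitely many cells to make $A$ simply connected. Then the
rational Hurewicz theorem allows us to kill the lowest nonzero group
$H_j(Y(p),A;\BQ)$ by finitely many $j$-cells, without changing the other
relative groups. After finitely many steps all these groups vanish, and we
replace the result by a simplicial complex.

\subsubsection{Proof of Lemma \ref{cells}}
We treat (a); for (b), use the second paragraph of \ref{extend} instead. The
{\it depth\/} of $p$ is the length of the longest chain starting at $p$. We
construct functors $\emptyset=K^0\subset K^1\subset\dots\subset K^{h+1}$ from
$P^\circ$ to $\Gamma$-complexes and embeddings of subcomplexes, with
compatible maps to $Y$. They will satisfy two conditions: $\dim K^i(p)<m+r+i$
for all $p$, and $K^i(p)\to Y(p)$ is a weak equivalence if $p$ has depth
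$<i$.

Given $K^i$, apply \ref{extend} to each $p$ of depth $i$. This extends
$K^i(p)\to Y(p)$ to a weak equivalence $A_p\to Y(p)$. For any $p'$, let
$K^{i+1}(p')$ be obtained from $K^i(p')$ by attaching all the spaces
$P(p',p)\times_\Gamma A_p$ along the embeddings
$P(p',p)\times_\Gamma K^i(p)\to K^i(p')$. Every new simplex has a new vertex,
so the result is a $\Gamma$-complex. Nothing changes at the objects of depth
$<i$, and $K^{i+1}(p)=A_p$ for $p$ of depth $i$. Thus $K=K^{h+1}$ has
dimension $\le m+r+h$, and $K\to Y$ is an objectwise weak equivalence.

Let $Q$ be the set of all new simplices of the complexes $A_p/\Gamma$,
ordered by reverse inclusion. For a new simplex $q$ of $A_p/\Gamma$, put
$\varphi(q)=p$ and choose a lift $\tilde q\subset A_p=K(p)$. By construction,
each simplex of $K(p')$ can be written uniquely as $\alpha^*\tilde q$, with
$q\in Q$ and $\alpha\in P(p',\varphi(q))$. If $q'$ is a face of $q$, then the
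face of $\tilde q$ over $q'$ equals $\alpha^*\tilde q'$ for a unique
$\alpha:\varphi(q)\to\varphi(q')$. These morphisms make $\varphi$ a functor
$Q\to P$.

The value of $\colim_Qh_{\varphi(q)}$ at $p'$ is obtained by applying
$k\otimes_R-$ to the rational chains on the nerve of the category of pairs
$(q,\alpha:p'\to\varphi(q))$. This category is $\Face(K(p'))$, and its nerve
is the barycentric subdivision of $K(p')$, functorially in $p'$. This gives
the required isomorphism.\hfill\qedsymbol

\end{document}
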